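\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hyperbolic systems in a half-plane:\\ an obstruction to well-posed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider strictly hyperbolic first order systems with constant coefficients in a half-plane. The theory of Hersh and Kreiss decides whether a given boundary condition is well posed, but not whether any is. We show that there may be none: for some real $6\times6$ system, every boundary condition without derivatives is ill posed. For each $N$, a system of size $2N+7$ likewise defeats all conditions of order at most $N$. Conversely, conditions of high enough order restore uniform stability for generic systems, and for all systems with one incoming characteristic. The proofs treat a boundary condition as a section of a line bundle over the characteristic curve. The residue theorem can trap one of its zeros among the growing modes, whatever the condition.
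\end{abstract}

\section{Introduction}

A hyperbolic system posed in a domain has to be supplemented by boundary conditions. When the system is symmetric, a good choice is always at hand: one prescribes the incoming part of the solution, and the energy method applies \cite{Friedrichs58,LaxPhillips60}. Strictly hyperbolic $2\times2$ systems can be symmetrized \cite{Strang67}, but larger ones need not be, even in two space dimensions \cite{Lax58}.

For these the relevant tool is the analysis of normal modes. Hersh \cite{Hersh63} related well-posedness in a half-space to the absence of modes that grow in time and decay away from the boundary. Kreiss \cite{Kreiss70} showed that a uniform version of this property characterizes strong well-posedness. His theorem was extended to complex coefficients \cite{Ralston71} and to characteristics of constant multiplicity \cite{Metivier00}, and a parallel theory covers scalar equations of higher order \cite{Sakamoto70}. We refer to \cite{BenzoniSerre07} for an account.

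These results test a boundary condition that is given in advance. They leave aside a more basic question: does every strictly hyperbolic system admit a well-posed boundary condition? The answer is yes in one space dimension, for symmetrizable systems, and for scalar equations, where Dirichlet conditions will do. To our knowledge no answer has been published for general systems.

In this paper we answer the question in the plane, the lowest dimension where it arises. The answer is negative, and it remains so if the condition may contain derivatives up to any order fixed beforehand. We also prove a converse: under a generic assumption, each individual system has a uniformly stable boundary condition of some finite order. The obstruction thus differs from the topological one known for elliptic systems \cite{AtiyahBott64}, which cannot be removed by raising the order.

Our approach rests on the classical correspondence between matrices of linear forms and line bundles over plane curves \cite{Dixon02,Vinnikov89,Beauville00}. In the context of hyperbolicity it is best known from the proof of the Lax conjecture \cite{HeltonVinnikov07,LewisParriloRamana05}, where one looks for a bundle that gives symmetric matrices. Here we look for a bundle all of whose sections vanish near a prescribed point.

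Sect.~\ref{sec:main} sets up the problem and states the main result, and Sect.~\ref{sec:proofs} contains the proofs. The appendices supply the characteristic polynomials we need and extend the converse to some singular curves.

\section{The half-plane problem and its characteristic curve}\label{sec:main}

\subsection{Strictly hyperbolic systems}

Let $A$ and $B$ be constant $n\times n$ matrices, and consider
\begin{equation}\label{eq:system}
\partial_t u+A\partial_x u+B\partial_y u=0,\qquad x>0.
\end{equation}
A plane wave $u=r\,\ee^{\ii(\sigma t+\xi x+\eta y)}$ is a solution if $M(\sigma,\xi,\eta)r=0$, where
\begin{equation}
M(\sigma,\xi,\eta)=\sigma I+\xi A+\eta B .
\end{equation}
We assume throughout that the system is strictly hyperbolic and that the boundary is not characteristic. This means that $h=\det M$ is admissible in the following sense.

\begin{defn}
A real homogeneous polynomial $h(\sigma,\xi,\eta)$ of degree $n$, monic in $\sigma$, is \textbf{admissible} if $h(0,1,0)\neq0$ and if its roots in $\sigma$ are real and simple for all $(\xi,\eta)\in\mathbb R^2\setminus\{0\}$. Writing $h(\sigma,\xi,0)=\prod_j(\sigma+a_j\xi)$, we call the number $p$ of positive $a_j$ the number of \textbf{incoming characteristics}.
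\end{defn}

Let $\eta\in\mathbb R$ and $\Im\sigma<0$, so that the wave grows in time. Then $h(\sigma,\cdot,\eta)$ has no real root. By continuity from $\eta=0$, exactly $p$ of its roots have $\Im\xi>0$ and describe waves that decay as $x\to\infty$. The roots are the eigenvalues of
\begin{equation}
G(\sigma,\eta)=-A^{-1}(\sigma I+\eta B).
\end{equation}
We denote by $E(\sigma,\eta)$ the $p$-dimensional spectral subspace belonging to the decaying ones.

\subsection{Boundary conditions}

A boundary condition of order at most $N$ is an equation
\begin{equation}\label{eq:bc}
b(-\ii\partial_t,-\ii\partial_x,-\ii\partial_y)\,u\,\big|_{x=0}=0,
\end{equation}
where $b(\sigma,\xi,\eta)$ is a row of $n$ complex polynomials of degree at most $N$. One such equation is needed for each incoming characteristic \cite{Hersh63}; see also Rem.~\ref{rem:number}. Expanding $b=\sum_m b^{(m)}(\sigma,\eta)\xi^m$, its action on the solution $\ee^{\ii(\sigma t+\eta y)}\ee^{\ii xG}v$ is given by the row
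\begin{equation}\label{eq:beta}
\beta(\sigma,\eta)=\sum_m b^{(m)}(\sigma,\eta)\,G(\sigma,\eta)^m
\end{equation}
applied to $v$.

\begin{defn}
A set of $p$ boundary conditions is \textbf{uniformly stable} if the rows $\beta_1,\dots,\beta_p$ formed from their principal parts satisfy, for some $c>0$,
\begin{equation}\label{eq:UKL}
\sum_{j=1}^p|\beta_j(\sigma,\eta)v|\geq c|v|,\qquad v\in E(\sigma,\eta),
\end{equation}
whenever $\eta\in\mathbb R$, $\Im\sigma<0$ and $|\sigma|^2+\eta^2=1$.
\end{defn}

This is the uniform Kreiss--Lopatinskii condition. For conditions of order zero it is equivalent to well-posedness in $L^2$ with control of the trace and no loss of derivatives \cite{Kreiss70,Ralston71}. The opposite extreme is as follows.

\begin{defn}\label{def:Hadamard}
The problem is \textbf{ill posed in the sense of Hadamard} if there is $c>0$ such that, for all large integers $k$, the system and the boundary conditions have a non-zero solution
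\begin{equation}\label{eq:modes}
u_k=r_k\,\ee^{\ii(\sigma_k t+\xi_k x+ky)},\qquad \Im\sigma_k\leq-ck,\quad \Im\xi_k\geq ck,\quad |\sigma_k|+|\xi_k|\leq k/c.
\end{equation}
\end{defn}

Take $y$ modulo $2\pi$ and normalize $u_k$ in $L^2$ at $t=0$. Its initial Sobolev norms then grow polynomially in $k$, whereas $\|u_k(t)\|_{L^2}\geq\ee^{ckt}$. Hence no estimate holds on any time interval, whatever finite loss of derivatives is allowed.

\subsection{The characteristic curve}

All plane waves are parametrized by the curve
\begin{equation}
\Gamma=\{(\sigma:\xi:\eta)\in\mathbb{CP}^2\mid h(\sigma,\xi,\eta)=0\}.
\end{equation}
In the chart $\eta\neq0$ we use the coordinates $z=\sigma/\eta$ and $\lambda=\xi/\eta$. Let $R\subset\Gamma$ consist of the points that have a representative with $\eta\in\mathbb R$, $\Im\sigma<0$ and $\Im\xi>0$. These are the modes that a boundary condition has to exclude. Within the chart, and taking both signs of $\eta$ into account,
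\begin{equation}\label{eq:R}
R\cap\{\eta\neq0\}=\{(z,\lambda)\in\Gamma\mid \Im z\,\Im\lambda<0\}.
\end{equation}

\begin{prop}\label{prop:exist}
For every $n\geq2$ there is an admissible polynomial of degree $n$ with $p=1$ and with $\Gamma$ smooth.
\end{prop}

The short argument is deferred to App.~\ref{app:poly}. We can now state our result.

\begin{thm}\label{thm:main}
Let $h$ be an admissible polynomial of degree $n$, and let $N\geq0$.
\begin{itemize}
\item (Loss of uniform stability) Assume that $\Gamma$ is smooth, $p=1$ and $n\geq2N+5$. Then there are real matrices $A,B$ with $\det M=h$ for which no boundary condition of order at most $N$ is uniformly stable.
\item (Hadamard instability) Assume that $\Gamma$ is smooth, $p=1$, and either $n\geq2N+7$ or $(n,N)=(6,0)$. Then there are real matrices $A,B$ with $\det M=h$ for which every boundary condition of order at most $N$, with arbitrary lower order terms, is ill posed in the sense of Hadamard.
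\item (Recovery at finite order) Assume that $1\leq p\leq n-1$, and that $\Gamma$ is smooth or $p=1$. Let $A,B$ be any real or complex matrices with $\det M=h$. Then there is a row $s$ of homogeneous complex polynomials of equal degree such that the conditions
\begin{equation}\label{eq:goodbc}
\partial_x^j\,s(-\ii\partial_t,-\ii\partial_x,-\ii\partial_y)\,u\,\big|_{x=0}=0,\qquad j=0,\dots,p-1,
\end{equation}
are uniformly stable. If $\Gamma$ is smooth, the degree of $s$ can be chosen depending on $h$ only.
\end{itemize}
\end{thm}

The cases $p=0$ and $p=n$ are trivial, as one then prescribes nothing or all of $u$. Together with Prop.~\ref{prop:exist}, the case $N=0$ answers the question of the introduction.

\begin{cor}\label{cor:main}
For every $n\geq6$ there is a real, strictly hyperbolic $n\times n$ system in a half-plane with non-characteristic boundary, such that no constant matrix $C$ makes the problem with $Cu|_{x=0}=0$ well posed. For $n=5$ there is such a system with no uniformly stable condition of order zero.
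\end{cor}

\begin{rem}\label{rem:number}
The theorem covers matrices $C$ of rank one. The other ranks fail already for solutions independent of $y$, whose components along the eigenvectors of $A$ are transported. If $C=0$, the incoming component is undetermined. If $C$ has rank at least two, a non-zero combination of its rows annihilates the incoming eigenvector. It imposes a relation among the outgoing components, which general initial data violate.
\end{rem}

\begin{rem}
Each polynomial $h$ in the theorem is also the characteristic polynomial of a real symmetric system \cite{HeltonVinnikov07,LewisParriloRamana05}, and that system has a uniformly stable condition of order zero. The obstruction is therefore invisible in the dispersion relation and is carried by the eigenvectors alone.
\end{rem}

We do not decide the sizes $n=3,4$, and the third statement leaves out singular curves with $p\geq2$.

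\section{Proofs}\label{sec:proofs}

The first two statements of Thm.~\ref{thm:main} are proved in Sects.~\ref{sec:systems}--\ref{sec:failure}, and the third in Sect.~\ref{sec:recovery} and App.~\ref{app:singular}. In this section $\Gamma$ is smooth, hence irreducible of genus $g=(n-1)(n-2)/2$. We use standard facts about compact Riemann surfaces \cite[Ch.~2]{GriffithsHarris78}.

For a divisor $D$, let $\mathcal L(D)$ be the space of meromorphic functions $f$ with $\dv f+D\geq0$, together with $0$, and let $\ell(D)$ be its dimension. The Riemann--Roch theorem reads
\begin{equation}\label{eq:RR}
\ell(D)-\ell(K-D)=\deg D+1-g,
\end{equation}
where $K$ is a canonical divisor. We call $D$ real if it is invariant under complex conjugation. Let $H$ be the real divisor cut out by $\eta=0$. It consists of $n$ distinct points, at which $z$ and $\lambda$ have simple poles; they have no other poles. By the adjunction formula we may take $K=(n-3)H$. Linear equivalence is written $\sim$. The classes of degree $d$ form a compact complex torus $\Pic^d(\Gamma)$, and the class of a divisor depends continuously on its points.

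By hyperbolicity, the real points of $\Gamma$ form a non-empty curve. In particular there are infinitely many, and none is isolated.

\subsection{From divisors to systems}\label{sec:systems}

The next lemma is a version of the classical construction of determinantal representations \cite{Dixon02,Vinnikov89,Beauville00}. We include the proof because we need the eigenvectors explicitly.

\begin{lem}\label{lem:system}
Let $\Theta$ be a real divisor of degree $g-1$ with $\ell(\Theta)=0$. Then there are real matrices $A,B$ with $\det M=h$, and a basis $f=(f_1,\dots,f_n)^T$ of $\mathcal L(\Theta+H)$, such that
\begin{equation}\label{eq:eigen}
M(z,\lambda,1)f=0\quad\text{on }\Gamma .
\end{equation}
Moreover, for each $w\in\Gamma$ some $f_i$ does not belong to $\mathcal L(\Theta+H-w)$.
\end{lem}

\begin{proof}
By \eqref{eq:RR} we have $\ell(K-\Theta)=0$. Hence $\ell(K-\Theta-F)=0$ for every effective divisor $F$, and so
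\begin{equation}\label{eq:dimension}
\ell(\Theta+F)=\deg F .
\end{equation}
Thus $V=\mathcal L(\Theta+H)$ has dimension $n$. It is invariant under conjugation, so we may choose a real basis $f_i$. We claim that
\begin{equation}\label{eq:split}
\mathcal L(\Theta+2H)=V\oplus\lambda V .
\end{equation}
Suppose that both $v$ and $\lambda v$ lie in $V$. Since $\lambda$ has a pole at each point of $H$, it follows that $v\in\mathcal L(\Theta)=\{0\}$. The sum is therefore direct, and both sides have dimension $2n$.

Since $zV\subset\mathcal L(\Theta+2H)$, there are unique numbers $A_{ij},B_{ij}$ with
\[
zf_i=-\sum_j(\lambda A_{ij}+B_{ij})f_j .
\]
By uniqueness they are real. This is \eqref{eq:eigen}, and it shows that $\det M$ vanishes on $\Gamma$. As $h$ is irreducible, and both polynomials have degree $n$ and are monic in $\sigma$, they coincide.

Finally, a line through $w$ shows that $H-w$ is equivalent to an effective divisor. Hence $\ell(\Theta+H-w)=n-1$ by \eqref{eq:dimension}, which gives the last claim.
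\end{proof}

Divisors as in the lemma are dense among the real ones of their degree.

\begin{lem}\label{lem:dense}
Let $\Theta_0$ be a real divisor of degree $g-1$. Every neighborhood of its class in $\Pic^{g-1}(\Gamma)$ contains the class of a real divisor $\Theta$ with $\ell(\Theta)=0$.
\end{lem}

\begin{proof}
Let $m=\ell(\Theta_0)>0$. It suffices to lower $m$ by one through an arbitrarily small change of the class. If $\ell(D)>0$, then $\ell(D-Q)=\ell(D)-1$ for all but finitely many points $Q$. Choose a real point $Q$ with $\ell(\Theta_0-Q)=m-1$. By \eqref{eq:RR}, $\ell(K-\Theta_0+Q)=m>0$. Hence there are real points $Q'$ arbitrarily close to $Q$ with $\ell(K-\Theta_0+Q-Q')=m-1$. Applying \eqref{eq:RR} once more gives $\ell(\Theta_0-Q+Q')=m-1$.
\end{proof}

\subsection{A zero that cannot be moved}\label{sec:zero}

In the setting of Lemma~\ref{lem:system}, a boundary condition $b$ of order at most $N$ gives the function
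\begin{equation}\label{eq:section}
b(z,\lambda,1)f\in\mathcal L(\Theta+(N+1)H).
\end{equation}
It plays the role of the Lopatinskii determinant, continued to the whole curve. Unless it vanishes identically, its zeros form an effective divisor equivalent to $\Theta+(N+1)H$. Their total number is
\begin{equation}\label{eq:d}
d=g-1+n(N+1),
\end{equation}
independently of $b$ and of $\Theta$. Changing the boundary condition only moves them around. We first find a divisor class of this degree in which one point cannot move at all.

\begin{lem}\label{lem:base}
Let $P\in\Gamma$, and assume one of the following:
\begin{enumerate}
\item[(i)] $P$ is real and $n\geq2N+5$;
\item[(ii)] $P$ is not real, and $n\geq2N+7$ or $(n,N)=(6,0)$.
\end{enumerate}
Then there is a real divisor $D_0$ of degree $d$ such that every effective divisor equivalent to $D_0$ contains $P$.
\end{lem}

\begin{proof}
We will find $D_0$ together with an effective divisor $F'$ that does not contain $P$ and satisfies
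\begin{equation}\label{eq:residual}
D_0+F'\sim K+P .
\end{equation}
This suffices. Indeed, if $F\sim D_0$ were effective and did not contain $P$, then $F+F'-P$ would be the divisor of a meromorphic differential with a single, simple pole. This contradicts the residue theorem.

In case (i), let $Q\neq P$ be a real point and set
\[
\delta=g-n(N+1)=\tfrac12\,n(n-2N-5)+1\geq0 .
\]
Then $D_0=K+P-\delta Q$ is real and has degree $2g-1-\delta=d$, and we take $F'=\delta Q$.

In case (ii), let $Q$ be a real point of $\Gamma$ off the line through $P$ and $\bar P$, and set
\[
\delta=g+2-n(N+2)=\tfrac12\,n(n-2N-7)+3\geq0 .
\]
The divisor
\begin{equation}
D_0=K-H+P+\bar P+Q-\delta Q
\end{equation}
is real and has degree $2g+1-n-\delta=d$. The line through $\bar P$ and $Q$ misses $P$. It cuts out a divisor $\bar P+Q+F''\sim H$, where $F''$ is effective and does not contain $P$. Then $F'=F''+\delta Q$ satisfies \eqref{eq:residual}.
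\end{proof}

The divisor $D_0$ itself does not come from a system, since an eigenvector cannot vanish. Nearby classes do, and for them the zero is still confined.

\begin{prop}\label{prop:trap}
Let $P$, $n$ and $N$ be as in Lemma~\ref{lem:base}, and let $W\subset\Gamma\cap\{\eta\neq0\}$ be an open coordinate disc containing $P$. Then there are real matrices $A,B$ with $\det M=h$, and a holomorphic map $r:W\to\mathbb C^n\setminus\{0\}$ with $M(z,\lambda,1)r=0$, such that
\begin{equation}
b(z,\lambda,1)\,r\quad\text{has a zero in }W
\end{equation}
for every row $b$ of polynomials of degree at most $N$.
\end{prop}

\begin{proof}
Let $Z\subset\Pic^d(\Gamma)$ be the image of the continuous map
\[
(\Gamma\setminus W)^d\to\Pic^d(\Gamma),\qquad (w_1,\dots,w_d)\mapsto[w_1+\dots+w_d].
\]
The set $Z$ is compact, and $[D_0]\notin Z$ by Lemma~\ref{lem:base}. Applying Lemma~\ref{lem:dense} to $\Theta_0=D_0-(N+1)H$, we obtain a real divisor $\Theta$ of degree $g-1$ with
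\begin{equation}\label{eq:outside}
\ell(\Theta)=0,\qquad[\Theta+(N+1)H]\notin Z .
\end{equation}
Let $A$, $B$ and $f$ be given by Lemma~\ref{lem:system}. Choose a meromorphic function $\varphi$ on the disc $W$ whose divisor is the restriction of $\Theta$, and set $r=\varphi f$. Since $H$ does not meet $W$, the map $r$ is holomorphic. It vanishes nowhere by the last claim of Lemma~\ref{lem:system}.

If the function \eqref{eq:section} vanishes identically, there is nothing to prove. Otherwise
\[
\dv\big(b(z,\lambda,1)f\big)+\Theta+(N+1)H
\]
is an effective divisor whose class is not in $Z$. It therefore contains a point of $W$. Its restriction to $W$ is the divisor of $b(z,\lambda,1)r$.
\end{proof}

\subsection{Failure of well-posedness}\label{sec:failure}

It remains to place the disc $W$ among the modes that have to be excluded. Recall that $p=1$.

\begin{proof}[Proof of Thm.~\ref{thm:main}, loss of uniform stability]
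Let $a_1$ be the positive one among the $a_j$. For large $|z|$, the equation $h(z,\lambda,1)=0$ has a simple root $\lambda(z)=-z/a_1+O(1)$. It is analytic in $z$ and real for real $z$. Fix a large real $z_0$, so that $\lambda'(z_0)<0$, and let $P=(z_0,\lambda(z_0))$. For non-real $z$ close to $z_0$ we have $\Im z\,\Im\lambda(z)<0$. By \eqref{eq:R}, a small disc $W$ around $P$ is thus contained in the closure $\overline R$.

Take the system of Prop.~\ref{prop:trap}, and let $b$ be the principal part of a boundary condition of order at most $N$. Then $b(z,\lambda,1)r$ vanishes at some $w\in W$. Approach $w$ by points $(z,\lambda)\in W\cap R$, and represent them as $(\sigma,\xi,\eta)=\kappa\,(z,\lambda,1)$ with $\kappa=\pm(1+|z|^2)^{-1/2}$ and $\Im\sigma<0$. At these points $r\in E(\sigma,\eta)$, and
\[
|\beta(\sigma,\eta)r|=|b(\sigma,\xi,\eta)r|\leq|b(z,\lambda,1)r|\longrightarrow0 .
\]
Since $r(w)\neq0$, this contradicts \eqref{eq:UKL}.
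\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}, Hadamard instability]
Choose $P\in\Gamma$ with $\Im z<0<\Im\lambda$, and a disc $W$ around it on which
\begin{equation}\label{eq:W}
\Im z\leq-c,\qquad\Im\lambda\geq c,\qquad|z|+|\lambda|\leq1/c
\end{equation}
for some $c>0$. Take the system of Prop.~\ref{prop:trap}. Decompose the boundary condition into homogeneous parts, $b=\sum_{j\leq N}b_j$, and set $\Delta_j=b_j(z,\lambda,1)r$ on $W$. The plane wave $r\,\ee^{\ii k(zt+\lambda x+y)}$ solves \eqref{eq:system}. It satisfies \eqref{eq:bc} if and only if
\begin{equation}\label{eq:full}
\sum_{j\leq N}k^j\Delta_j(z,\lambda)=0 .
\end{equation}
If all $\Delta_j$ vanish identically, every point of $W$ solves \eqref{eq:full}. Otherwise let $m$ be the largest index with $\Delta_m\not\equiv0$. After division by $k^m$, the left side of \eqref{eq:full} converges to $\Delta_m$ locally uniformly as $k\to\infty$. By Prop.~\ref{prop:trap}, $\Delta_m$ has a zero in $W$. By Hurwitz's theorem, \eqref{eq:full} then has a solution in $W$ for all large $k$. In view of \eqref{eq:W}, the corresponding plane waves are of the form \eqref{eq:modes}.
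\end{proof}

\begin{rem}
The counterexamples of Cor.~\ref{cor:main} with $n\geq6$ persist under small changes of $A$ and $B$ among real matrices. To see this, choose $W$ small and away from the branch points of $z$. The root $\lambda(z)$ and the eigenvector $r(z)$ then depend continuously on the system. Suppose that a sequence of systems converged to ours, each with a constant unit row $b_k$ for which $b_kr$ has no zero in $W$. A subsequence of the $b_k$ converges to some $b\neq0$. The function $br$ has a zero in $W$, and it does not vanish identically because the $f_i$ are linearly independent. This contradicts Hurwitz's theorem.
\end{rem}

\subsection{Recovery at finite order}\label{sec:recovery}

The idea is to reduce the system to a single scalar unknown and to impose Dirichlet conditions on it, as one does for scalar equations \cite{Sakamoto70}. The first lemma does not require $\Gamma$ to be smooth.

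\begin{lem}\label{lem:scalar}
Let $s$ be a row of homogeneous polynomials of equal degree. Assume that $s(w)r\neq0$ for all $w\in\overline R$ and all non-zero $r\in\ker M(w)$. Then the conditions \eqref{eq:goodbc} are uniformly stable.
\end{lem}

\begin{proof}
Let $\beta$ be the row \eqref{eq:beta} formed from $s$. Up to constant factors, the rows belonging to \eqref{eq:goodbc} are $\beta G^j$ for $0\leq j<p$. Suppose that \eqref{eq:UKL} fails along a sequence of frequencies and unit vectors. By compactness of the spheres and of the Grassmannian, a subsequence gives in the limit a point $(\sigma,\eta)\neq0$, a $G(\sigma,\eta)$-invariant subspace $E$ of dimension $p$, and a unit vector $v\in E$ with
\[
\beta G^jv=0,\qquad0\leq j<p .
\]
The eigenvalues $\xi$ of $G|_E$ are limits of decaying roots, so they satisfy $(\sigma:\xi:\eta)\in\overline R$.

By the Cayley--Hamilton theorem on $E$, we have $\beta G^jv=0$ for all $j$. The span of the vectors $G^jv$ contains an eigenvector $r$, say $Gr=\xi r$. Then $M(\sigma,\xi,\eta)r=0$ and $s(\sigma,\xi,\eta)r=\beta r=0$, contrary to the assumption.
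\end{proof}

In contrast with Lemma~\ref{lem:base}, the zeros can be moved anywhere once there are enough of them.

\begin{lem}\label{lem:cover}
Let $U$ be a non-empty open subset of a compact connected Riemann surface. There is $d_0$ such that every line bundle of degree at least $d_0$ has a holomorphic section with all its zeros in $U$.
\end{lem}

\begin{proof}
This is clear in genus $0$. In genus $g\geq1$, the map $(w_1,\dots,w_g)\mapsto[w_1+\dots+w_g]$ is onto $\Pic^g$ by Jacobi inversion. It is therefore a local isomorphism on a dense open set. Hence the image of $U^g$ contains a translate of a neighborhood $O$ of $0$ in $\Pic^0$. Since $\Pic^0$ is a compact connected group, a sum of $m$ copies of $O$ is all of it for some $m$. Thus every class of degree $d_0=mg$ contains an effective divisor supported in $U$. For larger degrees, add a multiple of a point of $U$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}, recovery for smooth $\Gamma$]
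Let $\mathcal F$ be the cokernel of $M$ acting on rows, so that on $\mathbb{CP}^2$
\begin{equation}\label{eq:exact}
0\longrightarrow\mathcal O(-1)^n\longrightarrow\mathcal O^n\longrightarrow\mathcal F\longrightarrow0 .
\end{equation}
At a smooth point of $\Gamma$ the differential of $\det M$ is non-zero, so $M$ has rank $n-1$. Local row and column operations then bring $M$ to the form $\mathrm{diag}(1,\dots,1,h)$. Hence $\mathcal F$ is a line bundle on $\Gamma$, and its fibre at $w$ is dual to $\ker M(w)$.

Twist \eqref{eq:exact} by $\mathcal O(m)$, $m\geq0$. Since $H^1(\mathbb{CP}^2,\mathcal O(m-1))=0$, every section of $\mathcal F(m)$ is induced by a row of homogeneous polynomials of degree $m$. Moreover $\chi(\mathcal F(m))=n(m+1)$, so $\mathcal F(m)$ has degree $g-1+n(m+1)$.

The set $U=\{(z,\lambda)\in\Gamma\mid\Im z\,\Im\lambda>0\}$ is open and disjoint from $\overline R$. It is not empty because $p<n$. By Lemma~\ref{lem:cover}, for some $m$ depending only on $h$, the bundle $\mathcal F(m)$ has a section with all its zeros in $U$. A row $s$ inducing this section satisfies the assumption of Lemma~\ref{lem:scalar}.
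\end{proof}

\appendix

\section{Admissible polynomials with a smooth curve}\label{app:poly}

We prove Prop.~\ref{prop:exist}. A real form $h$ with $h(1,0,0)\neq0$ is called hyperbolic if its roots in $\sigma$ are real for all real $(\xi,\eta)$. It is strictly hyperbolic if they are also simple for $(\xi,\eta)\neq0$. By a theorem of Nuij \cite{Nuij68}, the strictly hyperbolic forms of a given degree are an open set, and every hyperbolic form is a limit of them. The real forms that define a singular curve lie in the zero set of the discriminant, which is nowhere dense.

Choose distinct numbers $a_1>0>a_2,\dots,a_n$. The hyperbolic form $\prod_j(\sigma+a_j\xi)$ is then a limit of strictly hyperbolic forms with a smooth curve, which we normalize to be monic in $\sigma$. Those close enough to the limit are admissible and have $p=1$.

\section{Singular curves with one incoming characteristic}\label{app:singular}

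We complete the proof of Thm.~\ref{thm:main} by treating $p=1$ and $n\geq2$ without assuming that $\Gamma$ is smooth. Strict hyperbolicity implies that $h$ has no repeated factor.

\begin{lem}\label{lem:nosing}
If $p=1$, then $\overline R$ contains no singular point of $\Gamma$.
\end{lem}

\begin{proof}
Real points of $\Gamma$ are smooth, because $\partial_\sigma h\neq0$ there. By hyperbolicity, every point with $\eta=0$ or with $\lambda\in\mathbb R$ is real. A singular point in $\overline R$ would thus have $\Im\lambda\neq0$ and $\Im z\,\Im\lambda\leq0$. It could then be represented with $\eta=\pm1$, $\Im\xi>0$ and $\Im\sigma\leq0$. Here $\xi$ is a multiple root of $h(\sigma,\cdot,\eta)$. Moving $\sigma$ slightly downwards gives at least two decaying roots, counted with multiplicity, so $p\geq2$.
\end{proof}

Let $\nu:\widetilde\Gamma\to\Gamma$ be the normalization. Each component of $\widetilde\Gamma$ contains an open set lying over $\Gamma\setminus\overline R$. For irreducible $\Gamma$ this follows from $p<n$, as above. Otherwise each irreducible component meets another one at a singular point, and Lemma~\ref{lem:nosing} applies.

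The map $w\mapsto\ker M(w)$, defined at the smooth points, extends to a holomorphic map $\widetilde\Gamma\to\mathbb{CP}^{n-1}$. Let $\mathcal E$ be the pull-back of $\mathcal O(1)$ under it, and define $\mathcal F$ by \eqref{eq:exact}. Restricting rows to $\ker M$ gives a map $\mathcal F\to\nu_*\mathcal E$, which is an isomorphism at the smooth points. Its kernel and cokernel therefore have finite length. In particular, its image contains $\nu_*(\mathcal E(-S))$ for some effective divisor $S$ supported over the singular points.

Apply Lemma~\ref{lem:cover} on each component. For large $m$, the bundle $\mathcal E(-S)\otimes\nu^*\mathcal O(m)$ has a section without zeros over $\overline R$. It lifts to a section of $\mathcal F(m)$, because a sheaf of finite length has no first cohomology. By \eqref{eq:exact}, the lift is induced by a row $s$ of homogeneous polynomials of degree $m$. By Lemma~\ref{lem:nosing}, the points of $\overline R$ are smooth and do not lie under $S$. Hence $s$ satisfies the assumption of Lemma~\ref{lem:scalar}, and the proof is complete.

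\begin{thebibliography}{99}

\bibitem{AtiyahBott64}
Atiyah, M. F., and Bott, R. (1964) \textit{The index problem for manifolds with boundary.} In: Differential Analysis (Bombay Colloquium), Oxford University Press, 175--186

\bibitem{Beauville00}
Beauville, A. (2000) \textit{Determinantal hypersurfaces.} Michigan Mathematical Journal \textbf{48} 39--64

\bibitem{BenzoniSerre07}
Benzoni-Gavage, S., and Serre, D. (2007) \textit{Multidimensional Hyperbolic Partial Differential Equations: First-Order Systems and Applications.} Oxford University Press

\bibitem{Dixon02}
Dixon, A. C. (1902) \textit{Note on the reduction of a ternary quantic to a symmetrical determinant.} Proceedings of the Cambridge Philosophical Society \textbf{11} 350--351

\bibitem{Friedrichs58}
Friedrichs, K. O. (1958) \textit{Symmetric positive linear differential equations.} Communications on Pure and Applied Mathematics \textbf{11} 333--418

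\bibitem{GriffithsHarris78}
Griffiths, P., and Harris, J. (1978) \textit{Principles of Algebraic Geometry.} Wiley

\bibitem{HeltonVinnikov07}
Helton, J. W., and Vinnikov, V. (2007) \textit{Linear matrix inequality representation of sets.} Communications on Pure and Applied Mathematics \textbf{60} 654--674

\bibitem{Hersh63}
Hersh, R. (1963) \textit{Mixed problems in several variables.} Journal of Mathematics and Mechanics \textbf{12} 317--334

\bibitem{Kreiss70}
Kreiss, H.-O. (1970) \textit{Initial boundary value problems for hyperbolic systems.} Communications on Pure and Applied Mathematics \textbf{23} 277--298

\bibitem{Lax58}
Lax, P. D. (1958) \textit{Differential equations, difference equations and matrix theory.} Communications on Pure and Applied Mathematics \textbf{11} 175--194

\bibitem{LaxPhillips60}
Lax, P. D., and Phillips, R. S. (1960) \textit{Local boundary conditions for dissipative symmetric linear differential operators.} Communications on Pure and Applied Mathematics \textbf{13} 427--455

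\bibitem{LewisParriloRamana05}
Lewis, A. S., Parrilo, P. A., and Ramana, M. V. (2005) \textit{The Lax conjecture is true.} Proceedings of the American Mathematical Society \textbf{133} 2495--2499

\bibitem{Metivier00}
M\'etivier, G. (2000) \textit{The block structure condition for symmetric hyperbolic systems.} Bulletin of the London Mathematical Society \textbf{32} 689--702

\bibitem{Nuij68}
Nuij, W. (1968) \textit{A note on hyperbolic polynomials.} Mathematica Scandinavica \textbf{23} 69--72

\bibitem{Ralston71}
Ralston, J. V. (1971) \textit{Note on a paper of Kreiss.} Communications on Pure and Applied Mathematics \textbf{24} 759--762

\bibitem{Sakamoto70}
Sakamoto, R. (1970) \textit{Mixed problems for hyperbolic equations I.} Journal of Mathematics of Kyoto University \textbf{10} 349--373

\bibitem{Strang67}
Strang, G. (1967) \textit{On strong hyperbolicity.} Journal of Mathematics of Kyoto University \textbf{6} 397--417

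\bibitem{Vinnikov89}
Vinnikov, V. (1989) \textit{Complete description of determinantal representations of smooth irreducible curves.} Linear Algebra and its Applications \textbf{125} 103--140

\end{thebibliography}
\end{document}
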